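\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A short proof of the directed Sauer--Spencer theorem with partial degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a set of vertices in a digraph $D$ of order $n$, each having in-degree and out-degree at least $(3n-3)/4$. Y.~Wang and Yan proved that whenever $|W|=n_1+\cdots+n_k$ with all $n_i\geq 2$, the digraph $D$ has disjoint cycles $C_1,\ldots,C_k$ with $|V(C_i)\cap W|=n_i$. We give a short, self-contained proof. Arrange $W$ in cyclic sequences of the prescribed lengths so that the number $b$ of missing arcs is least. One degree count then shows that each missing arc can be bridged by at least $b$ vertices outside $W$, and the cycles are completed greedily.
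\end{abstract}

\section{Introduction}\label{sec:intro}

All digraphs are finite and have no loops or parallel arcs, though two opposite arcs are allowed. Cycles in digraphs are directed and may have length $2$, and \emph{disjoint} means vertex disjoint. For a digraph $D=(V,A)$ and a nonempty set $W\subseteq V$, put
\[
\delta^0(W)=\min\{d^+(w),\,d^-(w): w\in W\},
\]
where out-degrees and in-degrees are taken in $D$. As in \cite{WY}, $D$ is said to contain \emph{an arbitrary $W$-cycle-factor} if, however $|W|$ is written as a sum $n_1+\cdots+n_k$ of integers $n_i\geq2$, there are disjoint cycles $C_1,\ldots,C_k$ in $D$ with $|V(C_i)\cap W|=n_i$ for all $i$.

\medskip

The model for results of this kind is the following case of the packing theorem of Sauer and Spencer.

\begin{Thm}[\cite{SS}]\label{thm:SS}
A graph of order $n$ with minimum degree at least $3n/4$ contains every $2$-regular graph of order $n$.
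\end{Thm}

Aigner and Brandt \cite{AB} lowered the bound to $(2n-1)/3$. For digraphs, H.~Wang \cite{W2000} conjectured that minimum total degree $(3n-3)/2$ forces disjoint cycles of any prescribed lengths. In \cite{W2019} he proposed a version in which only the vertices of $W$ obey the degree condition and all $n_i\geq3$, and he proved it for $k=2$. Y.~Wang and Yan obtained the semi-degree statement for every $k$. It is the main theorem of \cite{WY}, and the purpose of this note is to prove it more simply.

\begin{thm}[\cite{WY}]\label{thm:main}
Every digraph $D$ of order $n$ contains an arbitrary $W$-cycle-factor for each set $W\subseteq V(D)$ with $\delta^0(W)\geq(3n-3)/4$.
\end{thm}

By separate arguments, which we do not revisit, \cite{WY} also gives bounds for the special cases $k=1$ and $n\geq2|W|$. The partial degree problem is treated again in the later paper \cite{WWY}. Its text was not available to us, so the comparison below is with \cite{WY}. For $W=V(D)$ and all $n_i\geq3$, Molla and Treglown \cite{MT} recently showed that semi-degree $(n+k)/2+o(n)$ suffices.

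\medskip

The proof in \cite{WY} passes to alternating cycles in a bipartite graph. It first finds $\lfloor|W|/2\rfloor$ cycles with two vertices of $W$ each, and then increases the lengths by induction. Among its five lemmas are a shortening lemma for pairs of cycles, an extremal result on bipartite oriented graphs and an Ore-type lemma for closing paths.

We use none of these lemmas, and no other outside result. Our only operation is the exchange of two vertices, which is the device of Sauer and Spencer \cite{SS}; see \cite{ABKN} for a recent account. A four-term count similar to ours occurs in Claim~4.2 of \cite{WY}, and greedy bridging by common neighbours is used there for the case $n\geq2|W|$. The point we add is to optimize inside $W$ alone, before any other vertex is used, and to keep the surplus in the exchange count. Each missing arc contributes to this surplus, so the more arcs are missing, the more vertices outside $W$ are available to bridge each one.

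\medskip

Section~\ref{sec:prep} fixes the notation and the extremal choice. Section~\ref{sec:lemmas} contains the exchange count, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:remark} comments on the cycles obtained and on the degree bound.

\section{Preparation}\label{sec:prep}

Fix a digraph $D=(V,A)$, a set $W\subseteq V$ and a partition $|W|=n_1+\cdots+n_k$ with all $n_i\geq2$. An ordered pair $xy$ of vertices is \emph{missing} if $xy\notin A$. In particular, every pair $xx$ is missing.

An \emph{arrangement} is a partition of $W$ into $k$ cyclic sequences of lengths $n_1,\ldots,n_k$. We write $z^-$ and $z^+$ for the predecessor and the successor of $z\in W$ in its sequence, and we set $z^-=z^+=z$ for $z\in V\setminus W$. Thus $z\mapsto z^-$ and $z\mapsto z^+$ are permutations of $V$. The pairs $zz^+$ with $z\in W$ are the \emph{links} of the arrangement, and a missing link is a \emph{gap}. \emph{Swapping} two vertices of $W$, that is, exchanging their positions, gives another arrangement.

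Choose an arrangement such that
\begin{enumerate}
\item[(I)] the number $b$ of gaps is minimum, and
\item[(II)] subject to (I), the number of gaps $xy$ with $yx\in A$ is maximum.
\end{enumerate}
For $z\in W$, let $g(z)$ be the number of gaps among the two links $z^-z$ and $zz^+$. Every gap has two ends, so $\sum_{z\in W}g(z)=2b$.

\section{Lemmas}\label{sec:lemmas}

No degree condition is needed in this section. Fix a gap $uv$ and let $p=u^-$. Then $p,u,v$ are consecutive, and $p=v$ exactly when their sequence has length $2$. For $z\in V$, let $f(z)$ be the number of missing pairs, counted with multiplicity, in the list
\[
L(z)=(pz,\ zv,\ z^-u,\ uz^+).
\]

\begin{lem}\label{lem:swap}
For every $z\in W$ we have $f(z)\geq g(z)+1$. Moreover, $f(p)\geq g(p)+2$.
\end{lem}

\begin{proof}
Note that $g(u)\geq1$, and that by (I) a swap creates at least as many gaps as it removes.

If $z\notin\{p,u,v\}$, then swapping $u$ and $z$ replaces the four distinct links $pu$, $uv$, $z^-z$, $zz^+$ by the pairs in $L(z)$. Hence $f(z)\geq g(u)+g(z)\geq g(z)+1$. Since $L(u)=(pu,uv,pu,uv)$, we also have $f(u)=2g(u)\geq g(u)+1$.

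It remains to consider $p$ and $v$, whose lists are
\begin{equation}\label{eq:lists}
L(p)=(pp,\ pv,\ p^-u,\ uu),\qquad L(v)=(pv,\ vv,\ uu,\ uv^+).
\end{equation}
If $p=v$, then $p^-=u$ and $f(p)=4\geq g(p)+2$. If $p\neq v$, then
\begin{align}
&\text{swapping $u$ and $p$ replaces}\quad p^-p,\ pu,\ uv\quad\text{by}\quad p^-u,\ up,\ pv;\label{eq:p}\\
&\text{swapping $u$ and $v$ replaces}\quad pu,\ uv,\ vv^+\quad\text{by}\quad pv,\ vu,\ uv^+.\label{eq:v}
\end{align}
The first swap removes $g(p)+1$ gaps and, by \eqref{eq:lists}, creates at most $(f(p)-2)+1$. The second removes at least $g(v)$ gaps and creates at most $(f(v)-2)+1$. Thus $f(p)\geq g(p)+2$ and $f(v)\geq g(v)+1$.
\end{proof}

\begin{lem}\label{lem:sum}
$\sum_{z\in W}f(z)\geq|W|+b+3$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:swap} the sum is at least $|W|+2b+1$. This suffices unless $b=1$ and all the bounds we have added are equalities, so assume that this is the case. Then $uv$ is the only gap, and $p\neq v$, for otherwise $f(p)=4>g(p)+2$. Hence $g(p)=0$ and $g(v)=1$, which gives $f(p)=f(v)=2$. By \eqref{eq:lists}, the pairs $p^-u$, $pv$ and $uv^+$ are arcs.

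After the swap \eqref{eq:v} the only possible gap is $vu$, so $vu\notin A$ by (I). In the same way, the swap \eqref{eq:p} gives an arrangement whose only gap is $up$. The reverse $pu$ of this gap is an arc, whereas the reverse of $uv$ is not. This contradicts (II).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that $\delta^0(W)\geq(3n-3)/4$. Given $n_1,\ldots,n_k$, take an arrangement satisfying (I) and (II). Let $uv$ be any gap, and define $p$ and $f$ as in Section~\ref{sec:lemmas}. As $z$ runs through $V$, so do $z^-$ and $z^+$. Since $p,u,v\in W$,
\begin{equation}\label{eq:total}
\sum_{z\in V}f(z)=4n-d^+(p)-d^-(v)-d^-(u)-d^+(u)\leq n+3.
\end{equation}
Subtracting the inequality of Lemma~\ref{lem:sum} gives
\[
\sum_{z\in V\setminus W}f(z)\leq|V\setminus W|-b.
\]
So at least $b$ vertices $z\in V\setminus W$ have $f(z)=0$. Each of them satisfies $uz,zv\in A$, because $z^+=z$.

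This holds for each of the $b$ gaps. We can therefore go through the gaps in turn and replace each gap $uv$ by a path $uzv$ of $D$, with a vertex $z\in V\setminus W$ not used before. All other links are arcs already. The $k$ cyclic sequences thus become disjoint cycles of $D$ that contain exactly $n_1,\ldots,n_k$ vertices of $W$.\qed

\section{Remark}\label{sec:remark}

The cycles constructed above have $|W|+b$ vertices in all, and this is the least possible. Indeed, any system of cycles with the required property induces an arrangement, and uses a separate vertex outside $W$ for each of its gaps. If this minimality is not wanted, it is enough that no single swap improves the arrangement in the sense of (I) and (II). The two quantities involved lie between $0$ and $|W|$, so at most $(|W|+1)^2$ improving swaps lead to such an arrangement. Hence cycles as in Theorem~\ref{thm:main} can be found in polynomial time.

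The degree condition is used only in \eqref{eq:total}. A bound on total degrees does not control $d^+(p)+d^-(v)$ well enough, so the argument as it stands does not give the total degree statement proposed in \cite{W2019}.

Finally, an example in \cite{WY} shows that the bound is sharp when $n\equiv14\pmod{16}$. It is in fact sharp for every $n\geq4$. Let $T$ be a tournament on $\lceil n/2\rceil+1$ vertices with all in-degrees and out-degrees at most $\lceil n/4\rceil$; a regular tournament, with one vertex deleted if necessary, will do. Form $D$ by adding $\lfloor n/2\rfloor-1$ vertices, each joined in both directions to every other vertex. Let $W$ be a set of $2\lfloor n/2\rfloor$ vertices containing $V(T)$. Then
\[
\delta^0(W)\geq n-1-\lceil n/4\rceil=\lceil(3n-3)/4\rceil-1.
\]
Since $T$ has no cycle of length $2$, a cycle with exactly two vertices of $W$ must use an added vertex. So $D$ does not contain $\lfloor n/2\rfloor$ disjoint cycles of this kind.

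\end{document}
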